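\documentclass[draftcls,onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{assm}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Quality Sensitive Price Competition:\\
A Short Proof that the Equilibrium is Unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spectrum market in which each primary prices a channel whose
random quality is unknown to its competitors. Ghosh and Sarkar showed that this
game has exactly one Nash Equilibrium (NE), and gave a formula for it. We give a
short, self-contained proof of their theorem under the same assumptions. We
evaluate every offer as if it won all ties. Symmetry of an NE then follows from
one chain of inequalities at two explicit points, before anything is known about
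jumps or gaps in the strategies. A single indifference equation yields the
formula. The formula is an NE because the payoff against it is unimodal. The
proof also covers a random number of secondaries.
\end{abstract}

\section{Introduction}
In a secondary spectrum market, license holders (primaries) lease idle channels
to unlicensed users (secondaries). The quality of a channel fluctuates, and
secondaries weigh quality against price. A primary must therefore set its price
without knowing how many competitors have a channel to offer, or how good those
channels are. Ghosh and Sarkar \cite{GS} modeled this as a non-cooperative game.
Their main result \cite[Theorem 6]{GS} is that the game has a unique Nash
Equilibrium (NE), which can be computed by an explicit recursion. Uniqueness
holds among all mixed strategy profiles, symmetric or not. Our purpose is to give
a simpler proof of this result.

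Earlier work falls into two groups: i) price competition with uncertain
availability, and ii) uniqueness of equilibrium in first-price auctions. In the
first group, Janssen and Rasmusen \cite{JR} and Kasbekar and Sarkar \cite{KS}
consider goods of a single quality. Several qualities were introduced in
\cite{GSisit}, which treats only symmetric NEs; asymmetric ones were excluded in
\cite{GS}. In the second group, Maskin and Riley \cite{MR} prove uniqueness for
a single item under log-supermodular preferences and further conditions. Shen,
Wang and Zuo \cite{SWZ} treat a single item with discrete values and quasi-linear
utilities. Chawla and Hartline \cite{CH} allow several items, and exclude
asymmetric equilibria when values are drawn independently from a common
continuous distribution. The present game combines several items, finitely many
types, and payoffs that need be neither quasi-linear nor differentiable. To our
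knowledge, \cite{GS} contains the only earlier proof of the full statement.

That proof establishes regularity first. It shows that in a possibly asymmetric
NE the distributions have no jumps, except perhaps for one primary at the highest
acceptable offer. It determines when the endpoints of a support are best
responses, and carries the exceptional jump through the ordering of the supports
and a proof of symmetry in three cases. It then excludes gaps in the supports.
Finally, it verifies the NE through a product formula for the payoffs in
different states.

We prove symmetry first (Section~\ref{sec:structure}). If every offer is
evaluated as though it won all ties, then \emph{every} point of a support is
optimal, whether or not there are jumps. We may thus compare two primaries at two
points of our choice, and one chain of inequalities shows that their strategies
agree. Jumps have to be excluded only for a symmetric profile, where this is
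immediate. We obtain the indifference equation on a whole interval directly, so
gaps need no separate treatment. Next, we solve this equation and verify the
solution by observing that the payoff rises, stays constant, and falls
(Section~\ref{sec:computation}). Lastly, we allow random demand
(Section~\ref{sec:random}).

Several ingredients are borrowed. The model and the formulas are those of
\cite{GS}, as is the idea of looking at the best state in which two primaries
differ. The ordering of the supports is the standard single crossing argument
\cite{MR,GS}. Comparing two players while the rest are held fixed is central to
\cite{CH}. Letting a player win all ties amounts to taking the upper
semicontinuous envelope of its payoff, a familiar device for discontinuous games
(see, e.g., \cite{Reny}). Our contribution is the way these are combined, which
removes the regularity analysis and the case distinctions. No result of these
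papers is used in our proofs.

{\em The Appendix contains every proof in full}.

\section{System Model}\label{sec:model}
We recall the model of \cite{GS}. There are $l$ primaries, each with one channel,
and $m$ secondaries, each seeking one channel. We take $1\le m<l$, since for
$m\ge l$ there is no competition. The channel states are independent. A channel
is in state $j\in\{1,\ldots,n\}$ with probability $q_j>0$, a higher state being a
better one. Otherwise it is in state $0$ and is unavailable. We write
$Q_j=\sum_{s=j}^n q_s$ and $Q_{n+1}=0$, and assume that
\begin{equation}\label{eq:q}
q:=Q_1<1 .
\end{equation}
A primary observes only its own state.

\subsection{Penalties and Strategies}
A sale costs the primary $c$, and prices are at least $c$. A channel in state $j$
at price $p$ imposes the \emph{penalty} $g_j(p)$ on a secondary. Each $g_j$ is
continuous and strictly increasing, with inverse $f_j$, and $g_j(p)<g_s(p)$ for
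$s<j$. Secondaries reject penalties above a threshold $v$. As is implicit in
\cite{GS}, each $f_j(v)$ is defined and exceeds $c$.

Choosing a price in state $j$ is the same as choosing a penalty $x\ge g_j(c)$; we
say that the primary \emph{quotes} $x$. A primary in state $0$ quotes $v+1$ by
convention.

\begin{defn}
A strategy of primary $k$ consists of arbitrary distribution functions (d.f.s)
$\psi_{k,1},\ldots,\psi_{k,n}$, where $\psi_{k,j}$ is the d.f. of its quote in
state $j$. We denote by $S_{k,j}$ the (closed) support of $\psi_{k,j}$, and by
$\psi_{k,j}(x-)$ the probability of a quote strictly below $x$.
\end{defn}

\subsection{Payoffs}
Among the quotes that do not exceed $v$, the $m$ lowest are sold, or all of them
if there are fewer than $m$. Ties are broken uniformly at random. Define the
\emph{margin} in state $j$ by
\[
h_j(x)=f_j(x)-c\quad\text{for } g_j(c)\le x\le v,
\qquad h_j(x)=0\quad\text{for } x<g_j(c).
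\]
Thus $h_j$ is continuous on $(-\infty,v]$ and strictly increasing on
$[g_j(c),v]$. Let $r_k(x)$ be the probability that primary $k$ sells when it
quotes $x$, given the strategies of its rivals. Its expected payoff in state $j$
is $h_j(x)r_k(x)$ if $x\le v$, and $0$ if $x>v$. Let $u_{k,j}\ge0$ be the
supremum of this payoff over all quotes.

\subsection{Nash Equilibrium}
\begin{defn}
A strategy profile is an \emph{NE} if no primary $k$ can raise its expected
payoff in any state $j\ge1$ by changing $\psi_{k,j}$. Equivalently, for all $k$
and $j$, almost every quote drawn from $\psi_{k,j}$ earns $u_{k,j}$.
\end{defn}

\subsection{The Class of Penalty Functions}
The following is Assumption 1 of \cite{GS}, written in terms of margins. It holds,
for example, when $g_j(p)=p-j$. We assume it throughout.
\begin{assm}\label{as}
For $s<j$, the ratio $h_s/h_j$ is strictly increasing on $(g_s(c),v]$.
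\end{assm}

\section{One Shot Game: Structure, Uniqueness and Existence of the NE}
We begin with the properties that every NE must have. These leave a single
candidate, which we compute and then show to be an NE.

\subsection{Structure of an NE}\label{sec:structure}
Throughout this subsection we fix an arbitrary NE.

\begin{defn}
For $x\le v$, let
\[
G_k(x)=\sum_{j=1}^n q_j\,\psi_{k,j}(x-),\qquad
\rho_k(x)=\Pr(\text{fewer than $m$ rivals of $k$ quote strictly below } x).
\]
\end{defn}
So $G_k(x)$ is the probability that primary $k$ quotes strictly below $x$, and
$\rho_k(x)$ would be its probability of a sale at $x$ if it won all ties.

\begin{lem}\label{lem:support}
For all $k$ and $j$, we have $u_{k,j}>0$, the set $S_{k,j}$ is a compact subset
of $(g_j(c),v]$, and
\begin{equation}\label{eq:support}
h_j(x)\rho_k(x)\le u_{k,j}\quad\text{for all } x\le v,
\qquad\text{with equality for all } x\in S_{k,j}.
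\end{equation}
\end{lem}
The reason is that a primary can win its ties at an arbitrarily small cost by
lowering its quote. Note that the equality holds at every point of the support,
including $v$. With $r_k$ in place of $\rho_k$ this would not be known at this
stage.

We next show that each primary quotes lower penalties in better states.
\begin{thm}\label{thm:order}
If $s<j$, $x\in S_{k,j}$ and $y\in S_{k,s}$, then $x\le y$.
\end{thm}

These two facts suffice to exclude asymmetric NEs.
\begin{thm}\label{thm:sym}
For all primaries $i,k$ and all states $j$, we have $\psi_{i,j}=\psi_{k,j}$.
\end{thm}
The idea is as follows. Of two primaries, the one that is less likely to undercut
$x$ is at a disadvantage at $x$, since it faces the more aggressive rival. Take
the best state in which $i$ and $k$ differ, and suppose that $i$ is somewhere the
more aggressive. At the lowest quote $a$ of $i$ in this state, $k$ is at no
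disadvantage. So $k$ earns at least as much as $i$. At a suitable quote $b$ of
$k$, primary $i$ has a strict advantage. So $i$ earns more than $k$, which is
absurd.

\begin{rmk}
Two delicate steps in the symmetry proof of \cite{GS} are avoided. That proof
takes $\psi_{i,j}-\psi_{k,j}$ to have a constant sign just after the point where
the two d.f.s separate, although a difference of d.f.s may oscillate. It also
takes the probability that at least $m$ rivals undercut $x$ to be strictly
increasing in each rival's probability of doing so. For $l=3$ and $m=2$ this
probability is a product of two factors, one of which may vanish. The same
obstacle in multi-unit auctions is noted in \cite{HSV}. We need strictness only
at $b$, and we prove it there.
\end{rmk}

By Theorem~\ref{thm:sym} we may omit the index of the primary, and write
$\psi_j,S_j,u_j,G,\rho,r$.

\begin{defn}
Let
\[
w(t)=\sum_{d=m}^{l-1}\binom{l-1}{d}t^d(1-t)^{l-1-d},\qquad
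w_j=w(Q_j)\quad(1\le j\le n+1).
\]
\end{defn}
The binomial tail $w$ is continuous and strictly increasing on $[0,1]$, because
$1\le m\le l-1$. By \eqref{eq:q}, $w_{n+1}<w_n<\cdots<w_1<1$. In a symmetric
profile, $\rho=1-w(G)$.

\begin{thm}\label{thm:indiff}
Let $a_0=v$ and $a_j=\min S_j$. Each $\psi_j$ is continuous, $\psi_j(a_j)=0$,
$\psi_j(a_{j-1})=1$, and
\begin{equation}\label{eq:indiff}
h_j(x)\bigl[1-w\bigl(Q_{j+1}+q_j\psi_j(x)\bigr)\bigr]=u_j
\qquad\text{for all } x\in[a_j,a_{j-1}].
\end{equation}
\end{thm}
Thus a primary in state $j$ is indifferent among all quotes from its own lowest
quote up to the lowest quote of the next worse state (up to $v$ if $j=1$).

\subsection{Computation, Uniqueness and Existence}\label{sec:computation}
We now state the formulas of \cite{GS}. Put $L_0=v$ and, for $j=1,\ldots,n$,
\begin{equation}\label{eq:rec}
p_j=c+\bigl(f_j(L_{j-1})-c\bigr)(1-w_j),\qquad
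L_j=g_j\Bigl(c+\frac{p_j-c}{1-w_{j+1}}\Bigr),
\end{equation}
\begin{equation}\label{eq:psi}
\psi_j^*(x)=
\begin{cases}
0, & x<L_j,\\[2pt]
\dfrac1{q_j}\Bigl(w^{-1}\Bigl(\dfrac{f_j(x)-p_j}{f_j(x)-c}\Bigr)-Q_{j+1}\Bigr),
 & L_j\le x\le L_{j-1},\\[6pt]
1, & x>L_{j-1}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:df}
These quantities are well defined, and $g_j(c)<L_j<L_{j-1}$. Each $\psi_j^*$ is a
continuous d.f. that increases strictly on $[L_j,L_{j-1}]$.
\end{lem}

Equation \eqref{eq:indiff} has no other solution, which gives uniqueness.
\begin{lem}\label{lem:unique}
In every NE, $\psi_{k,j}=\psi_j^*$ and $u_{k,j}=p_j-c$ for all $k$ and $j$.
\end{lem}

It remains to establish existence.
\begin{thm}\label{thm:exist}
The profile in which every primary uses $(\psi_1^*,\ldots,\psi_n^*)$ is an NE.
\end{thm}
Against this profile, the payoff in state $j$ is nondecreasing up to $L_j$,
constant on $[L_j,L_{j-1}]$, and decreasing from there to $v$. Payoffs in
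different states never have to be compared.

Lemmas~\ref{lem:df} and \ref{lem:unique} and Theorem~\ref{thm:exist} together
give the main result.
\begin{thm}[Ghosh and Sarkar {\cite[Theorem 6]{GS}}]\label{thm:main}
The game has exactly one NE. In it, every primary whose channel is in state $j$
draws its penalty from $[L_j,L_{j-1}]$ according to the continuous d.f.
$\psi_j^*$, and earns the expected payoff $p_j-c$.
\end{thm}

\subsection{Random Demand}\label{sec:random}
The extension to random demand stated in \cite{GS} follows in the same way. Let
the number of secondaries be a random variable $M$, independent of the states and
quotes, with $\Pr(M=m)=\gamma_m$. Assume that $\gamma_m>0$ for some
$1\le m\le l-1$; otherwise the primaries never compete.
\begin{cor}\label{cor:random}
Theorem~\ref{thm:main} holds for random demand, with
\[
w(t)=\sum_{m=0}^{l-1}\gamma_m\sum_{d=m}^{l-1}\binom{l-1}{d}t^d(1-t)^{l-1-d}
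\]
and $w_j=w(Q_j)$. In particular, $w_{n+1}=\gamma_0$.
\end{cor}

\section{Conclusion and Future Work}
We have proved the existence and uniqueness theorem of \cite{GS} without any
regularity analysis of asymmetric profiles. Assumption~\ref{as} enters twice,
once to order the supports and once to make the payoff unimodal. Our symmetry
argument uses that the primaries share the same state probabilities and that
there are finitely many states. It would be of interest to find an equally short
argument when either condition is dropped.

\appendix
\subsection{Proofs for Section~\ref{sec:structure}}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Let $y<x\le v$. The quote $x$ can sell only if fewer than $m$ rivals quote
strictly below $x$, and in that event the quote $y$ surely sells. Hence
\[
r_k(x)\le\rho_k(x)\le r_k(y).
\]
So $h_j(y)\rho_k(x)\le u_{k,j}$, and letting $y\uparrow x$ gives the inequality
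in \eqref{eq:support}. Since all rivals may be unavailable,
$u_{k,j}\ge h_j(v)\rho_k(v)>0$.

Almost every quote drawn from $\psi_{k,j}$ earns $u_{k,j}>0$. As $r_k\le\rho_k$,
it lies in
\[
B=\{x\le v:\ h_j(x)\rho_k(x)\ge u_{k,j}\}\subseteq(g_j(c),v].
\]
The function $\rho_k(x)$ is the probability that the $m$th lowest rival quote is
at least $x$. It is therefore nonincreasing and left-continuous, hence upper
semicontinuous. Since $h_j$ is continuous and nonnegative, $B$ is closed. Thus
$S_{k,j}\subseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By \eqref{eq:support},
\[
h_j(x)\rho_k(x)\ge h_j(y)\rho_k(y),\qquad
h_s(y)\rho_k(y)\ge h_s(x)\rho_k(x),
\]
and both left sides are positive. Multiplying and cancelling
$\rho_k(x)\rho_k(y)$ gives $h_s(y)h_j(x)\ge h_s(x)h_j(y)$. Since $y>g_s(c)$,
Assumption~\ref{as} rules out $x>y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
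Fix $i\ne k$. For $z\le v$, let $N(z)$ be the number of primaries other than $i$
and $k$ that quote strictly below $z$. By independence,
$\rho_i(z)=\Pr(N(z)\le m-1)-G_k(z)\Pr(N(z)=m-1)$, and likewise with $i$ and $k$
exchanged. Hence
\begin{equation}\label{eq:pivot}
\rho_i(z)-\rho_k(z)=\bigl(G_i(z)-G_k(z)\bigr)\Pr\bigl(N(z)=m-1\bigr).
\end{equation}

Suppose that the two strategies differ, and let $j$ be the largest state with
$\psi_{i,j}\ne\psi_{k,j}$. After exchanging $i$ and $k$ if necessary, there is an
$x$ with $\psi_{i,j}(x-)>\psi_{k,j}(x-)$. Put
\[
a=\min S_{i,j},\qquad b=\min\bigl(S_{k,j}\cap[x,\infty)\bigr).
\]
Here $b$ exists because $\psi_{k,j}(x-)<1$, and $a<x\le b$ because
$\psi_{i,j}(x-)>0$. States above $j$ contribute equally to $G_i$ and $G_k$. We
examine the other states at $a$ and at $b$.

\emph{At $a$}: By Theorem~\ref{thm:order}, primary $i$ does not quote below $a$
in any state $s\le j$. So $G_i(a)\le G_k(a)$, and \eqref{eq:pivot} gives
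$\rho_i(a)\le\rho_k(a)$.

\emph{At $b$}: By Theorem~\ref{thm:order}, primary $k$ does not quote below $b$
in any state $s<j$. In state $j$ we have
$\psi_{k,j}(b-)=\psi_{k,j}(x-)<\psi_{i,j}(b-)$. So $G_i(b)>G_k(b)$.

Moreover, $h_j(b)>h_j(a)$ and $a\in S_{i,j}$, so \eqref{eq:support} forces
$\rho_i(b)<\rho_i(a)\le1$. Hence at least $m$ rivals of $i$ quote below $b$ with
positive probability. Choose $m-1$ of them other than $k$. By \eqref{eq:q}, with
positive probability these quote below $b$ while all remaining primaries other
than $i,k$ are unavailable. Thus $\Pr(N(b)=m-1)>0$, and \eqref{eq:pivot} gives
$\rho_k(b)<\rho_i(b)$.

Now \eqref{eq:support} yields the contradiction
\[
u_{i,j}=h_j(a)\rho_i(a)\le h_j(a)\rho_k(a)\le u_{k,j}
=h_j(b)\rho_k(b)<h_j(b)\rho_i(b)\le u_{i,j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indiff}]
Suppose that $\psi_j$ jumps at $x$. With positive probability all $l-1$ rivals
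quote $x$, and then the quote $x$ sells only with probability $m/l<1$. So
$r(x)<\rho(x)$, and $x$ earns less than $h_j(x)\rho(x)=u_j$. This is impossible
for a quote that has positive probability. Thus every $\psi_j$ is continuous.

By Theorem~\ref{thm:order}, $S_j\subseteq[a_j,a_{j-1}]$ for every $j$. Hence
$\psi_j(a_j)=0$, $\psi_j(a_{j-1})=1$, and $G=Q_{j+1}+q_j\psi_j$ on
$[a_j,a_{j-1}]$. Given $x$ in this interval, let $y$ be the largest point of
$S_j$ with $y\le x$. Then $\psi_j(y)=\psi_j(x)$, so $\rho(y)=\rho(x)$. By
\eqref{eq:support},
\[
u_j=h_j(y)\rho(y)\le h_j(x)\rho(x)\le u_j .
\]
Since $\rho=1-w(G)$, this is \eqref{eq:indiff}.
\end{proof}

\subsection{Proofs for Section~\ref{sec:computation}}

\begin{proof}[Proof of Lemma~\ref{lem:df}]
The recursion \eqref{eq:rec} says that
\begin{equation}\label{eq:rec2}
h_j(L_{j-1})(1-w_j)=p_j-c=h_j(L_j)(1-w_{j+1}).
\end{equation}
Suppose that $g_j(c)<L_{j-1}\le v$, as is the case for $j=1$. Since
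$0<1-w_j<1-w_{j+1}$, equation \eqref{eq:rec2} determines a unique
$L_j\in(g_j(c),L_{j-1})$. If $j<n$, then $g_{j+1}(c)<g_j(c)<L_j$, so the
recursion continues.

The argument of $w^{-1}$ in \eqref{eq:psi} is $1-(p_j-c)/h_j(x)$. By
\eqref{eq:rec2}, it increases continuously and strictly from $w(Q_{j+1})$ to
$w(Q_j)$ on $[L_j,L_{j-1}]$. So $\psi_j^*$ increases continuously and strictly
from $0$ to $1$ there.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
The NE is symmetric by Theorem~\ref{thm:sym}. We apply Theorem~\ref{thm:indiff}
and use induction on $j$, starting from $a_0=L_0$. If $a_{j-1}=L_{j-1}$, then
\eqref{eq:indiff} at $x=a_{j-1}$ gives $u_j=p_j-c$, and at $x=a_j$ it gives
$a_j=L_j$. Solving \eqref{eq:indiff} for $\psi_j(x)$ gives \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let all rivals of a primary use $(\psi_1^*,\ldots,\psi_n^*)$. By
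Lemma~\ref{lem:df}, ties have probability $0$, so a quote $x\le v$ sells with
probability $1-w(\sum_s q_s\psi_s^*(x))$. By \eqref{eq:psi}, the payoff in state
$j$ is
\[
\phi_j(x)=
\begin{cases}
(1-w(0))\,h_j(x), & x\le L_n,\\[2pt]
(p_s-c)\,h_j(x)/h_s(x), & L_s\le x\le L_{s-1},\quad s=1,\ldots,n.
\end{cases}
\]
The first piece is nondecreasing. For $s>j$, the ratio $h_j/h_s$ is $0$ up to
$g_j(c)$ and increasing afterwards, by Assumption~\ref{as}. For $s=j$ it is $1$.
For $s<j$ it is decreasing, by Assumption~\ref{as} and $L_s>g_s(c)$. Consecutive
pieces share an endpoint. So $\phi_j$ is nondecreasing up to $L_j$, equals
$p_j-c>0$ on $[L_j,L_{j-1}]$, and decreases from there to $v$. Quotes above $v$
earn $0$. Hence $\psi_j^*$ uses only optimal quotes.
\end{proof}

\subsection{Proof for Section~\ref{sec:random}}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Replace $m$ by $M$ in the definition of $\rho_k$ and in \eqref{eq:pivot}. Then
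$\rho_k$ is still nonincreasing, left-continuous and positive, and
$\rho_k\le1-\gamma_0$. The new $w$ is continuous and strictly increasing, with
$w(q)<w(1)\le1$. Only two steps above need a change.

In the proof of Theorem~\ref{thm:sym} we now have
$\rho_i(b)<\rho_i(a)\le1-\gamma_0$. So there is an $m\ge1$ with $\gamma_m>0$ such
that at least $m$ rivals of $i$ quote below $b$ with positive probability. The
same argument, with this $m$, gives $\Pr(N(b)=M-1)>0$.

In the proof of Theorem~\ref{thm:indiff}, we obtain $r(x)<\rho(x)$ from the event
that all rivals quote $x$ and $1\le M\le l-1$, which has positive probability.
\end{proof}

\end{document}
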